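\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bern}{\mathsf{Bern}}
\newcommand{\TV}{d_{\mathsf{TV}}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\rgt}{\mathsf{RGT}}
\newcommand{\gps}{\mathsf{GPS}}
\newcommand{\Af}{\mathcal{A}_{\triangle}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\quadand}{\quad\text{and}\quad}

\title{Algorithmic Decorrelation by Adding Noise:\\
A Short Proof for the Case of Extra Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

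\begin{document}

\maketitle

\begin{abstract}
Bresler, Guo and Polyanskiy proved that detecting a planted dense subgraph in $G(n,p)$ is computationally equivalent to detecting one in $G(n,p)$ with random triangles added, for subgraphs on $k=o(n^{1/4}\log^{-17/4}n)$ vertices. We give a short, self-contained proof of their theorem. Our reduction from dependent to independent noise makes no attempt to find the triangles. It applies further noise, drawn independently of the input, so that the two noises together amount \emph{exactly} to resampling random triples of vertices from $G(n,p)$. Apart from this identity, the proof needs a single mutual information bound, which serves both directions. The argument extends the theorem to $k=o(\sqrt n\log n)$, reaching the scale $\sqrt n$ that those authors conjectured.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

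In many planted problems, the known efficient algorithms need a much stronger signal than exhaustive search does. Average-case reductions explain such gaps by tracing them to a few basic problems, most often planted clique \cite{BR13,HWX15,BBH18}. These reductions usually start from a problem whose noise is independent. To show that a problem with dependent noise is \emph{equivalent} to such a problem, one must also go the other way, and remove the dependence without knowing where the signal is.

Bresler, Guo and Polyanskiy \cite{BGP23} did this for a random graph with extra triangles. Their reduction samples the added triangles from the posterior distribution, using Glauber dynamics, and then resamples the edges of those triangles. The posterior is a Gibbs measure that depends on the whole input, so it takes considerable work to show that a planted signal barely disturbs it. Their proof \cite[Sections 2 and 5--9]{BGP23} uses mixing, influence and concentration bounds for this measure, a second moment bound for mixtures of Gibbs measures, auxiliary triangle processes, and a class of typical input graphs. We know of no other proof. Later reductions that change the dependence in the noise concern other models: spiked covariance \cite{BH25} and, from independent to dependent noise, learning parities \cite{GMR24}.

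In this paper we use a different reduction, which overwrites a random set of edges without looking at the input. None of the tools just listed is then needed. The proof consists of one identity between Markov kernels (Lemma~\ref{lem:cancel}) and one $\chi^2$ computation for product measures (Lemma~\ref{lem:edge}). The only outside facts used are the textbook properties of divergences in Section~\ref{sec:prelim}.

Several ideas are borrowed. The models and the forward map are from \cite{BGP23}, as is the plan of showing, edge by edge, that a map nearly commutes with planting. Bounding the KL divergence of a random graph by comparing one edge with all the others is a standard technique, used for instance by Brennan, Bresler and Nagaraj \cite{BBN20}. Adding complementary noise is the familiar way to make a Gaussian spherical, and Peikert \cite{Pei10} uses it for discrete Gaussians. To our knowledge, the exact complement to triangle noise in Definition~\ref{def:reverse} is new.

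\subsection{The Problems We Consider}

A graph on $[n]$, $n\ge3$, is a vector $G\in\{0,1\}^{\binom{[n]}{2}}$ indexed by pairs of vertices. For a set $F$ of pairs, $G_{\sim F}$ is the restriction of $G$ to the pairs outside $F$, and $G_{\sim e}=G_{\sim\{e\}}$. To \emph{resample} a pair from $\bern(b)$ is to replace its value by a fresh bit with mean $b$. We write $\law(X)$ for the law of $X$, and $\Ab(P)$ for the output law of a randomized map $\Ab$ whose input has law $P$. The notation $P\approx_\epsilon Q$ means that the total variation distance $\TV(P,Q)$ is at most $\epsilon$.

\paragraph{Planted Dense Subgraph}
Take $G\sim G(n,p)$, draw a uniform $k$-set $S\subset[n]$, and resample all pairs inside $S$ from $\bern(q)$. The resulting law is $G(n,p,k,q)$. The \emph{planted dense subgraph} (PDS) problem is to test $G(n,p)$ against $G(n,p,k,q)$.

\paragraph{Random Graph with Triangles}
The second problem has an ambient graph with dependent edges.

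\begin{definition}[Random Graph with Triangles \cite{BGP23}]
Choose each triple of vertices independently with probability $p'$, and place a triangle on every chosen triple. The union of these triangles with an independent $G(n,p)$ has law $\rgt(n,p,p')$.
\end{definition}

Resampling the pairs inside a uniform $k$-set from $\bern(q)$ turns $\rgt(n,p,p')$ into a law denoted $\rgt(n,p,p',k,q)$. The \emph{planted RGT} problem is to test the first of these laws against the second.

\subsection{Our Results}

We prove the main theorem of \cite{BGP23} in the following stronger form.

\begin{theorem}\label{thm:main}
Fix $0<p,q<1$ and let $p'=o(1/n)$. There are polynomial-time algorithms $\Af,\Ab$ and parameter maps $f,g$, all depending only on $(n,p,p')$, such that the following hold for every $k\le n$, with $\epsilon=O(kp'\sqrt n)$.
\begin{enumerate}
\item $\Af$ reduces PDS to planted RGT:
\[
\Af(G(n,p))=\rgt(n,p,p')\quadand \Af(G(n,p,k,q))\approx_\epsilon \rgt(n,p,p',k,f(q))\,.
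\]
\item $\Ab$ reduces planted RGT to PDS:
\[
\Ab(\rgt(n,p,p'))=G(n,p)\quadand \Ab(\rgt(n,p,p',k,q))\approx_\epsilon G(n,p,k,g(q))\,.
\]
\end{enumerate}
Both $f(g(q))$ and $g(f(q))$ equal $q+O(np')=q+o(1)$. In particular, if $p'\le1/(n\log n)$, then $\epsilon=o(1)$ for all $k=o(\sqrt n\log n)$.
\end{theorem}

Theorem 1.1 of \cite{BGP23} asserts these properties, with error $o(1)$, for $p'\le 1/(n\log n)$ and $k=o(n^{1/4}\log^{-17/4}n)$. Its authors conjecture that the range extends to $k=\tilde O(\sqrt n)$, and they remark in their Section 5 that the forward direction holds for $k=O(\sqrt n)$. Our $\Af$ and $f$ are the same as theirs. Our $\Ab$ and $g$ are different, and we make no claim about their reverse map.

\paragraph{General Planted Signal}
The shape of the planted subgraph plays no role in the proof, so we work in the more general setting of \cite[Theorem 1.2]{BGP23}.

\begin{definition}[General Planted Signal \cite{BGP23}]
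For a set $F$ of pairs and $\vec q\in[0,1]^F$, the map $\gps_{F,\vec q}$ resamples each $e\in F$ from $\bern(q_e)$ and leaves the other pairs alone.
\end{definition}

\begin{theorem}\label{thm:gps}
Fix $\alpha>0$ and let $p'=o(1/n)$. Let $F$ be any set of $K$ pairs, and suppose that $p$ and all $q_e$ lie in $[\alpha,1-\alpha]$. With $\epsilon=O(p'\sqrt{Kn})$, the maps of Theorem~\ref{thm:main} satisfy
\begin{enumerate}
\item $\Af\big(\gps_{F,\vec q}(G(n,p))\big)\approx_\epsilon \gps_{F,f(\vec q)}(\rgt(n,p,p'))$,
\item $\Ab\big(\gps_{F,\vec q}(\rgt(n,p,p'))\big)\approx_\epsilon \gps_{F,g(\vec q)}(G(n,p))$.
\end{enumerate}
Here $f$ and $g$ act coordinatewise, and the implied constant depends only on $\alpha$.
\end{theorem}

For $p'\le1/(n\log n)$ this allows $K=o(n\log^2n)$ planted pairs, compared with $K=o(\sqrt n\log^{-17/2}n)$ in \cite{BGP23}.

\section{General Result and Application to RGT}\label{sec:general}

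We first show that a simple family of kernels nearly commutes with planting. We then define $\Af$ and $\Ab$ so that both $\Af$ and the round trip $\Ab\circ\Af$ belong to this family. The two theorems follow directly.

\subsection{Triple Resampling and Planting}

\begin{definition}[Triple Resampling]\label{def:R}
Let $s\in[0,1)$ and $b\in[0,1]$. The kernel $\cR_{s,b}$ chooses each triple of vertices independently with probability $s$. It then resamples from $\bern(b)$, independently, every pair that lies in at least one chosen triple.
\end{definition}

A given pair is resampled with probability $\rho_s$, so its edge probability changes from $a$ to $\phi_{s,b}(a)$, where
\[
\rho_s=1-(1-s)^{n-2}\le ns\quadand \phi_{s,b}(a)=(1-\rho_s)a+\rho_s b\,.
\]

\begin{theorem}\label{thm:general}
Let $\alpha>0$, let $|F|=K$, and suppose that $p$ and all $q_e$ lie in $[\alpha,1-\alpha]$. Then
\[
\cR_{s,b}\big(\gps_{F,\vec q}(G(n,p))\big)\approx_\epsilon \gps_{F,\phi_{s,b}(\vec q)}\big(\cR_{s,b}(G(n,p))\big)\,,
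\qquad\text{where}\quad \epsilon=s\sqrt{\frac{Kn}{2\alpha^3}}\,.
\]
\end{theorem}

The theorem reduces to a bound on the mutual information between one output edge and the rest of the output. That bound is proved in Section~\ref{sec:edge}.

\begin{lemma}[Single Edge Information]\label{lem:edge}
Let $H$ be a random graph with independent edges $H_e\sim\bern(a_e)$, where all $a_e\in[\alpha,1-\alpha]$, and let $G=\cR_{s,b}(H)$. Then $I(G_e;G_{\sim e})\le ns^2/\alpha^3$ for every pair $e$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $H\sim\gps_{F,\vec q}(G(n,p))$ and $G=\cR_{s,b}(H)$, so the left-hand side is $\law(G)$. The restriction $G_{\sim F}$ depends on $H$ only through $H_{\sim F}$, so its law is unaffected by the planting. Also, $G_e\sim\bern(\phi_{s,b}(q_e))$ for $e\in F$. The right-hand side is therefore
\[
\Pi=\law(G_{\sim F})\times\prod_{e\in F}\law(G_e)\,.
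\]
Write $F=\{e_1,\dots,e_K\}$. Pinsker's inequality, the chain rule and Lemma~\ref{lem:edge} give
\begin{align*}
2\,\TV(\law(G),\Pi)^2\le\KL(\law(G)\,\|\,\Pi)
&=\sum_{i=1}^K I\big(G_{e_i};\,G_{\sim F},G_{e_1},\dots,G_{e_{i-1}}\big)\\
&\le\sum_{i=1}^K I(G_{e_i};G_{\sim e_i})\le\frac{Kns^2}{\alpha^3}\,.\qedhere
\end{align*}
\end{proof}

\subsection{Mappings Between \ER\ and RGT}\label{sec:maps}

\begin{definition}[Forward Map]
$\Af=\cR_{p',1}$. That is, $\Af$ adds each triangle independently with probability $p'$.
\end{definition}

The reverse map starts from the observation that
\begin{equation}\label{eq:stationary}
\cR_{s,p}(G(n,p))=G(n,p)\qquad\text{for every } s\,,
\end{equation}
since the output edges are independent $\bern(p)$ whichever triples are chosen. Adding a triangle is one possible outcome of resampling a triple. We therefore view the triangles in the input as part of a run of $\cR_{s,p}$, and let the reduction supply the rest of the run. The difficulty is that triples overlap, and the reduction cannot tell which of its own triples share a pair with an added triangle. We get around this by combining overlapping triples through a product, to which an added triangle contributes the factor $1$.

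Set
\[
\delta=\frac{p}{1+p}\quadand \theta=\frac{p'}{p'+(1-p')\delta^3}\le\frac{p'}{\delta^3}\,.
\]
A \emph{label} is a random variable equal to $1$ with probability $\delta$ and to $-p$ otherwise. Its mean is $\delta-p(1-\delta)=0$.

\begin{definition}[Reverse Map]\label{def:reverse}
The map $\Ab$ modifies its input graph as follows.
\begin{enumerate}
\item Choose each triple independently with probability $\theta$. Each chosen triple writes an independent label on each of its three pairs.
\item \emph{Discard} the chosen triples whose three labels all equal $1$, and \emph{keep} the other chosen triples.
\item For each pair $e$ in at least one kept triple, let $W_e$ be the product of the labels that the kept triples wrote on $e$, and resample $e$ from $\bern\big(p+(1-p)W_e\big)$. Leave all other pairs unchanged.
\end{enumerate}
\end{definition}

Since $W_e\in[-p,1]$, the probability in Step 3 lies in $[p^2,1]$. Each of $\Af$ and $\Ab$ takes $O(n^3)$ biased coin flips and arithmetic operations.\footnote{With only fair coins, round each bias to $O(\log n)$ bits. This changes the output law by at most any desired inverse polynomial in total variation.}

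\begin{lemma}[Exact Cancellation]\label{lem:cancel}
For every graph $H$, the graphs $\Ab(\Af(H))$ and $\cR_{\theta,p}(H)$ have the same law.
\end{lemma}

\begin{proof}
Step 3 uses only the kept triples and their labels. Conditionally on these, each of the remaining triples is a discarded one, independently, with probability
\[
\frac{\theta\delta^3}{1-\theta+\theta\delta^3}=p'\,.
\]
So, among the triples that are not kept, the discarded ones have the same conditional law as the triangles added by $\Af$. It does not matter whether $\Af$ adds a triangle on a kept triple, because Step 3 overwrites all three of its pairs. Hence we may generate $\Ab(\Af(H))$ by running Steps 1 and 2, adding to $H$ a triangle on every discarded triple, and then running Step 3.

In this experiment, a pair in no chosen triple retains its value in $H$. For a pair $e$ in some chosen triple, let $V_e$ be the product of \emph{all} labels written on $e$, by kept and discarded triples alike. Given the triples and labels, the outputs at these pairs are independent, and the output at $e$ has law
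\[
\bern\big(p+(1-p)V_e\big)\,.
\]
Indeed, if $e$ lies in a kept triple, then $V_e=W_e$, because discarded labels equal $1$. If $e$ lies only in discarded triples, then $V_e=1$ and the edge $e$ is present.

Now condition only on the set of chosen triples, and average over the labels. Distinct pairs carry disjoint sets of labels, so the $V_e$ are independent. Each is a nonempty product of independent labels, so it has mean zero. The outputs at the pairs in chosen triples are thus independent $\bern(p)$, which is the definition of $\cR_{\theta,p}$.
\end{proof}

\subsection{Applying Theorem~\ref{thm:general} to Both Maps}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:gps}]
For Theorem~\ref{thm:main}, take $\alpha=\min\{p,1-p,q,1-q\}$. We may assume that $n$ is large enough that $np'\le\alpha/2$. Since $\delta\ge\alpha/2$, we have $\theta=O(p')$.

\paragraph{Parameter Maps}
Define
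\[
f=\phi_{p',1}\quadand g=\phi_{\theta,p}\circ f^{-1}\,.
\]
Both $\rho_{p'}$ and $\rho_\theta$ are $O(np')$, so $f$ and $g$ are affine with slope $1+O(np')$ and intercept $O(np')$. The same is then true of $f\circ g$ and $g\circ f$.

\paragraph{Unplanted Case}
By definition, $\Af(G(n,p))=\rgt(n,p,p')$. Lemma~\ref{lem:cancel} and \eqref{eq:stationary} then give $\Ab(\rgt(n,p,p'))=\cR_{\theta,p}(G(n,p))=G(n,p)$.

\paragraph{Forward Map in the Planted Case}
Part 1 of Theorem~\ref{thm:gps} is Theorem~\ref{thm:general} with $(s,b)=(p',1)$.

\paragraph{Reverse Map in the Planted Case}
Let $r_e=f^{-1}(q_e)=(q_e-\rho_{p'})/(1-\rho_{p'})$. Since $q_e-\rho_{p'}\le r_e\le q_e$, we have $r_e\in[\alpha/2,1-\alpha/2]$. So Theorem~\ref{thm:general} applies to $P=\gps_{F,\vec r}(G(n,p))$, with $\alpha/2$ in place of $\alpha$. With $\epsilon=O(p'\sqrt{Kn})$, we obtain
\[
\Ab\big(\gps_{F,\vec q}(\rgt(n,p,p'))\big)
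\;\approx_\epsilon\;\Ab(\Af(P))
\;=\;\cR_{\theta,p}(P)
\;\approx_\epsilon\;\gps_{F,g(\vec q)}(G(n,p))\,.
\]
The first step is Theorem~\ref{thm:general} with $(s,b)=(p',1)$, followed by data processing. The second is Lemma~\ref{lem:cancel}. The third is Theorem~\ref{thm:general} with $(s,b)=(\theta,p)$, together with \eqref{eq:stationary}. The triangle inequality gives Part 2 of Theorem~\ref{thm:gps}.

\paragraph{Dense Subgraphs}
For a fixed $k$-set $S$, apply Theorem~\ref{thm:gps} with $F=\binom S2$ and all $q_e=q$. As $K\le k^2$, the error is $O(kp'\sqrt n)$. The algorithms do not depend on $S$, so by convexity of $\TV$ the same bound holds for a uniformly random $S$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Preliminaries on Divergences}\label{sec:prelim}

All distributions are on finite sets, and logarithms are natural. When the support of $Q$ contains that of $P$, let
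\[
\KL(P\|Q)=\sum_xP(x)\log\frac{P(x)}{Q(x)}\quadand \chi^2(P\|Q)=\sum_x\frac{(P(x)-Q(x))^2}{Q(x)}\,,
\]
with sums over the support of $Q$. The mutual information is $I(X;Y)=\KL(\law(X,Y)\,\|\,\law(X)\times\law(Y))$, and $I(X;Y\mid Z)$ is its average over the conditional laws given $Z$. We use the following standard facts; see, e.g., \cite{PW25}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:tv} $\TV$ is jointly convex and does not increase when a Markov kernel is applied to both arguments (data processing). By the inequalities of Pinsker and Jensen,
\[
2\,\TV(P,Q)^2\le\KL(P\|Q)\le\log\big(1+\chi^2(P\|Q)\big)\,.
\]
\item\label{f:chi} The quantity $1+\chi^2(P\|Q)=\sum_xP(x)^2/Q(x)$ is multiplicative over product measures. It is at most $1/c$ if $Q\ge cP$ pointwise.
\item\label{f:chain} (Chain rules.) $\KL\big(\law(X_0,\dots,X_K)\,\|\prod_i\law(X_i)\big)=\sum_{i=1}^KI(X_i;X_0,\dots,X_{i-1})$, and
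\[
I(X;Y)\le I(X;Y,Z)=I(X;Z)+I(X;Y\mid Z)\,.
\]
\item\label{f:golden} If the support of $Q_0$ contains that of $Y$, then $I(X;Y)\le\KL(\law(X,Y)\,\|\,\law(X)\times Q_0)$. The difference between the two sides is $\KL(\law(Y)\|Q_0)$.
\end{enumerate}

\section{A Single Edge Is Nearly Independent of the Rest}\label{sec:edge}

It remains to prove Lemma~\ref{lem:edge}. The edge $G_e$ interacts with the rest of the graph only through the $n-2$ triples that contain $e$, and these triples share no other pair. Once the other triples are fixed, we only have to compare two product measures.

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $e=uv$ and $\beta=\bern(b)$. Note that $\bern(a)\ge\alpha\beta$ pointwise for every $a\in[\alpha,1-\alpha]$.

Let $Z$ be the set of chosen triples that do not contain $e$. It is independent of $G_e$, so $I(G_e;G_{\sim e})\le I(G_e;G_{\sim e}\mid Z)$ by \ref{f:chain}. It thus suffices to prove the bound conditionally on each value of $Z$. Fix such a value; all laws below are conditional on it. Let $Q$ be the law of $G_{\sim e}$, and let $Q_0$ be its law given also that no chosen triple contains $e$.

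\paragraph{Comparing $Q$ with $Q_0$}
Partition the pairs other than $e$ into the blocks $\{uw,vw\}$, for $w\notin\{u,v\}$, and one further block consisting of the pairs disjoint from $e$. The triple $uvw$ affects only the block $\{uw,vw\}$. Hence $Q$ and $Q_0$ are both products over the blocks, they agree on the last block, and their factors on $\{uw,vw\}$ satisfy
\[
Q^w=(1-s)\,Q_0^w+s\,(\beta\times\beta)\,.
\]
Under $Q_0^w$ the two edges are independent. Each has law $\beta$ if it lies in a triple of $Z$, and has its law in $H$ otherwise. So $Q_0^w\ge\alpha^2(\beta\times\beta)$, and \ref{f:chi} gives
\[
\chi^2(Q^w\|Q_0^w)=s^2\chi^2(\beta\times\beta\,\|\,Q_0^w)\le s^2/\alpha^2\,.
\]
Multiplying over the blocks,
\begin{equation}\label{eq:QQ0}
1+\chi^2(Q\|Q_0)\le(1+s^2/\alpha^2)^{n-2}\le\exp(ns^2/\alpha^2)\,.
\end{equation}

\paragraph{The Joint Law of $G_e$ and $G_{\sim e}$}
With probability $1-\rho_s$, no chosen triple contains $e$, and then $(G_e,G_{\sim e})$ has law $\bern(a_e)\times Q_0$. Otherwise $G_e$ is a fresh sample from $\beta$. The joint law is therefore
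\[
J=(1-\rho_s)\,\bern(a_e)\times Q_0+\beta\times\big(Q-(1-\rho_s)Q_0\big)
=m\times Q_0+\beta\times(Q-Q_0)\,,
\]
where $m=(1-\rho_s)\bern(a_e)+\rho_s\beta$ is the law of $G_e$. Since $m\ge\alpha\beta$,
\[
\chi^2(J\,\|\,m\times Q_0)=\sum_{i\in\{0,1\}}\frac{\beta(i)^2}{m(i)}\cdot\chi^2(Q\|Q_0)\le\frac1\alpha\,\chi^2(Q\|Q_0)\,.
\]
Using \ref{f:golden} and \ref{f:tv}, then concavity of the logarithm, and finally \eqref{eq:QQ0}, we conclude that
\[
I(G_e;G_{\sim e})\le\log\Big(1+\frac1\alpha\,\chi^2(Q\|Q_0)\Big)
\le\frac1\alpha\log\big(1+\chi^2(Q\|Q_0)\big)\le\frac{ns^2}{\alpha^3}\,.\qedhere
\]
\end{proof}

\end{document}
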